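\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Short proofs for finite-step projective dynamics]{Finite-step projective dynamics of Schr\"odinger cocycles: short proofs of non-degeneracy and regularity}
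\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs, at full strength, of Shamis's non-degeneracy and regularity theorems for finite products of Schr\"odinger transfer matrices.

The first theorem is the no deterministic images condition (NDI) over a mixing base. We derive it from the identity $\arctan x+\arctan(1/x)=\pm\pi/2$. The argument shows that, for any stationary potential, NDI can fail at two steps only if the potential is $2$-periodic.

The second theorem is H\"older regularity of the distribution of directions for bounded Markov potentials with an $L^2$ gap. We derive it from a norm bound for one linear operator, tested on a thin region of the plane. This proof uses no NDI, Wasserstein distance or regularised energies, and all its constants are explicit.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

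\section{Introduction}\label{sec:intro}

Let $\sigma$ be an invertible measure-preserving transformation of a standard probability space $(\Omega,\mathcal F,\mathbf P)$, and let $f:\Omega\to\R$ be measurable. At energy $\lambda\in\R$, the Schr\"odinger operator
\[
 (H_\omega u)_j=u_{j+1}+u_{j-1}+f(\sigma^j\omega)u_j,\qquad j\in\Z,
\]
has transfer matrices
\begin{equation}\label{eq:matrix}
 A_\lambda(\omega)=\begin{pmatrix}\lambda-f(\omega)&-1\\1&0\end{pmatrix}.
\end{equation}
They act on the space $M=\mathbb{RP}^1$ of lines in $\R^2$. We write $[u]$ for the line through $u\ne0$, $d\in[0,\pi/2]$ for the angle between two lines, and $B_r(x)$ for the open ball in this metric. For $k\ge1$, let $T^{(k)}_{\lambda,\omega}$ be the map of $M$ induced by
\[
 A_\lambda(\sigma^{-(k-1)}\omega)^{-1}\cdots A_\lambda(\omega)^{-1},
\]
and let $\mu^{(k)}_\lambda$ be its law.

Shamis \cite{Sh} proved two principal theorems on these maps for correlated random potentials. One gives non-degeneracy of $\mu_\lambda^{(k)}$ \cite[Theorem~1]{Sh}, and the other gives regularity of the image of a direction \cite[Theorem~5]{Sh}. They are Theorems~\ref{thm:ndi} and~\ref{thm:regularity} below. We prove them independently of each other, from textbook measure theory alone. The quasiperiodic results, the finite-state classification, the Wasserstein criterion and the counterexamples of \cite{Sh} are not treated here.

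\subsection{Non-degeneracy of transfer products}

\begin{definition}
The law $\mu_\lambda^{(k)}$ has \emph{no deterministic images}, or satisfies NDI, if no pair of Borel probability measures $\eta,\eta'$ on $M$ satisfies
\begin{equation}\label{eq:image}
 (T^{(k)}_{\lambda,\omega})_*\eta=\eta'\qquad\text{for $\mathbf P$-almost every }\omega.
\end{equation}
\end{definition}

Recall that $\sigma$ is mixing if $\mathbf P(E\cap\sigma^{-n}E')\to\mathbf P(E)\mathbf P(E')$ for all $E,E'\in\mathcal F$.

\begin{theorem}[{\cite[Theorem~1]{Sh}}]\label{thm:ndi}
Suppose that $\sigma$ is mixing and $f$ is not almost everywhere constant. Then, for every $\lambda\in\R$, the law $\mu_\lambda^{(2)}$ satisfies NDI. If in addition the essential range of $f$ is finite, so does $\mu_\lambda^{(k)}$ for every $k\ge2$.
\end{theorem}

We obtain this from the following statement, in which nothing further is assumed about $\sigma$.

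\begin{theorem}\label{thm:rigidity}
Let $\lambda\in\R$.
\begin{enumerate}
\item If $\mu_\lambda^{(2)}$ fails NDI, then $f\circ\sigma^2=f$ almost everywhere.
\item If $\mu_\lambda^{(k)}$ fails NDI for some $k\ge2$, then there is $\ell\ge1$ such that $f\circ\sigma^{-\ell}$ is almost everywhere a Borel function of $f,f\circ\sigma^{-1},\dots,f\circ\sigma^{-(\ell-1)}$.
\end{enumerate}
\end{theorem}

Now let $\{X_j\}_{j\in\Z}$ be a stationary Markov chain on a standard Borel space $S$, with stationary distribution $F$, kernel $K$ and Markov operator $Ph(v)=\int h(w)K(v,dw)$. Let $\sigma$ be the shift on its trajectories and put $f=V(X_0)$, where $V:S\to\R$ is measurable. For such potentials we always assume that
\begin{equation}\label{eq:gap}
 \rho:=\bigl\|P|_{L^2_0(F)}\bigr\|<1
 \qquad\text{and}\qquad V\text{ is not $F$-almost everywhere constant}.
\end{equation}
Here $L_0^2(F)$ is the subspace of functions with mean zero. Theorem~\ref{thm:rigidity} also yields \cite[Corollary~1.1 and Theorem~3]{Sh}, the first of them in a sharp form.

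\begin{corollary}\label{cor:ndi}
Let $\lambda\in\R$.
\begin{enumerate}
\item For ergodic $\sigma$, the law $\mu_\lambda^{(2)}$ fails NDI if and only if $f\circ\sigma^2=f$ almost everywhere. In that case $f$ has at most two essential values.
\item For a Markov potential satisfying \eqref{eq:gap}, the law $\mu_\lambda^{(k)}$ satisfies NDI for every $k\ge2$.
\end{enumerate}
\end{corollary}

NDI is a hypothesis in the work of Goldsheid \cite{Go}, Gorodetski--Kleptsyn \cite{GK} and Gorodetski--Kleptsyn--Monakov \cite{GKM} on non-stationary products. Goldsheid verified it at two steps under a condition on the joint support of neighbouring potential values \cite[Lemma~3.3]{Go}.

The proof in \cite{Sh} separates three cases according to the atoms of $\eta$. It uses Furstenberg's lemma on stabilisers, the Cartan fixed-point theorem, a count of solutions of fractional linear equations, an auxiliary finite Markov chain, and the ergodic measures of orientation-reversing projective maps. We replace all of this by integrating two monotone functions against \eqref{eq:image}. The passage from two steps to $k$ steps is already short in \cite[Section~5]{Sh}, and we keep its idea.

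\subsection{Regularity of direction distributions}

For a Markov potential, let $A_v$ denote the matrix \eqref{eq:matrix} with $V(v)$ in place of $f(\omega)$. The reversed chain $\{X_{-n}\}$ has a kernel $K^\leftarrow$ determined by
\begin{equation}\label{eq:reverse}
 F(dw)K^\leftarrow(w,dv)=F(dv)K(v,dw).
\end{equation}
The direction and the state evolve together on $M\times S$ by the rule
\begin{equation}\label{eq:transition}
 (\phi,w)\longmapsto(A_w^{-1}\phi,v),\qquad v\sim K^\leftarrow(w,\cdot).
\end{equation}
Call a probability measure on $M\times S$ \emph{admissible} if its $S$-marginal is $F$. Starting from an admissible $\cP_0$, the law $\cP_N$ after $N$ steps is again admissible, and we write
\[
 \cP_N(d\phi,dv)=\mu_{N,v}(d\phi)F(dv),\qquad \nu_N=\int_S\mu_{N,v}\,dF(v).
\]
For example, if $\cP_0=\delta_\phi\otimes F$, then $\nu_N$ is the law of $T^{(N)}_{\lambda,\omega}\phi$. When $\cP_0$ is stationary, meaning $\cP_1=\cP_0$, we drop the index $N$.

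\begin{theorem}[{\cite[Theorem~5]{Sh}}]\label{thm:regularity}
Assume \eqref{eq:gap} and $V\in L^\infty(F)$, and let $\Lambda\subset\R$ be a compact interval. There are $\alpha>0$, $\kappa_0\in(0,1)$, $\gamma\in(0,1/2)$ and finite $C,C_1,C_*$ such that the following hold for all $\lambda\in\Lambda$.
\begin{enumerate}
\item For every admissible $\cP_0$, every $N\ge0$ and every $x\in M$,
\[
 \nu_N(B_r(x))\le Cr^\alpha\qquad\text{if }r>\kappa_0^{\lfloor N/3\rfloor}.
\]
\item A stationary admissible measure exists, and each one satisfies
\[
 \nu(B_r(x))\le Cr^\alpha\qquad\text{for all }r>0,\ x\in M.
\]
So does each weak limit point of $\frac1N\sum_{n<N}\nu_n$, for any admissible $\cP_0$.
\item Each stationary admissible measure satisfies
\[
 \int_S\iint_{M\times M}d(\phi,\psi)^{-\gamma}\,d\mu_v(\phi)\,d\mu_v(\psi)\,dF(v)\le C_1.
\]
Moreover, there is a function $c$ with $\int c^2\,dF\le C_*$ such that, for almost every $v$, we have $\mu_v(B_r(x))\le c(v)r^{\gamma/2}$ for all $r>0$ and $x\in M$.
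\end{enumerate}
\end{theorem}

Our constants are explicit. Since $V$ is not constant, there are $p,\tau>0$ and Borel sets $S_\pm\subset S$ with
\begin{equation}\label{eq:sets}
 F(S_\pm)\ge p,\qquad V(v)-V(w)\ge\tau\quad\text{for }v\in S_+,\ w\in S_-.
\end{equation}
Put
\begin{equation}\label{eq:constants}
 \begin{gathered}
 m=\lceil2/\tau\rceil,\qquad \kappa^2=1-\frac{(1-\rho^2)p}{(23m)^2},\qquad
 L=2+\max_{\lambda\in\Lambda}|\lambda|+\|V\|_\infty,\\
 \kappa_0=L^{-18},\qquad \alpha=\frac{\log\kappa}{\log\kappa_0},\qquad
 \gamma=\frac\alpha2,\qquad C=\frac4\kappa.
 \end{gathered}
\end{equation}
Here $\kappa_0<1/2<\kappa<1$, so $0<\alpha<1$.

For independent maps, finite-step estimates of this kind are due to Gorodetski--Kleptsyn--Monakov \cite{GKM}. The proof of Theorem~\ref{thm:regularity} in \cite{Sh} combines NDI and a uniform Wasserstein separation with four estimates on regularised energies from \cite{GKM}. We know of no other proof; Pastur and Shamis \cite{PS} take the theorem as an input for their results on localisation.

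Our proof has two steps. First, the operator
\[
 (\cL h)(v,u)=\int_S h(w,A_wu)\,K(v,dw)\qquad\text{on }L^2(S\times\R^2)
\]
satisfies $\|\cL^3\|\le\kappa$. Second, we attach to each direction a thin region of the plane, which we call a horn. A unimodular matrix maps the horn of a direction into a larger horn, of comparable area, around the image direction. The Cauchy--Schwarz inequality then turns the norm bound into a bound on the mass of a ball.

The first step has several precedents. Norm bounds for averaged unitary representations were used to prove growth of Markov-dependent products by Virtser \cite{Vi} and Goldsheid \cite{Go}. Shubin, Vakilian and Wolff \cite{SVW} obtained constructive bounds for independent Schr\"odinger matrices, in their study of the density of states. The use of three consecutive averagings comes from \cite[Section~8]{Sh}, where it is applied to energies, and Lemma~\ref{lem:shear} is the familiar ping-pong argument for two shears, as in the expanders of Margulis and Gabber--Galil \cite{Ma,GG}. In the second step, the idea of sending a measure linearly to an $L^2$ function is from \cite{GKM}. What we add is the horn, whose approximate equivariance is a plain inclusion of sets.

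Theorems~\ref{thm:ndi} and~\ref{thm:rigidity} and Corollary~\ref{cor:ndi} are proved in Section~\ref{sec:ndi}. Section~\ref{sec:gap} gives the norm bound, and Section~\ref{sec:regularity} deduces Theorem~\ref{thm:regularity}. The appendix contains the standard existence argument for stationary measures.

\section{Monotonicity and deterministic images}\label{sec:ndi}

Identify $M$ with $\widehat\R=\R\cup\{\infty\}$ by the slope $z=y/x$ of the line $[(x,y)]$. Put $a_j=\lambda-f\circ\sigma^{-j}$, a stationary real sequence. Inverting \eqref{eq:matrix} gives
\[
 T^{(k)}_{\lambda,\omega}=T_{a_{k-1}}\circ\dots\circ T_{a_0},\qquad
 T_az=a-\frac1z,\qquad T_b^{-1}z=\frac1{b-z}.
\]

\subsection{Two steps}

We use the following elementary fact twice.

\begin{lemma}\label{lem:order}
Let $\xi,\zeta$ be real random variables with the same law. Suppose that, for $\omega,\omega'$ in a set $\Omega_0$ of full measure, $\xi(\omega)<\xi(\omega')$ implies $\zeta(\omega)\le\zeta(\omega')$. Then $\xi=\zeta$ almost surely.
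\end{lemma}

\begin{proof}
For each $t$, the events $\{\xi\le t<\zeta\}$ and $\{\zeta\le t<\xi\}$ have equal probability. By hypothesis they cannot both meet $\Omega_0$, so both are null. Their union over rational $t$ is $\{\xi\ne\zeta\}$.
\end{proof}

Set $\arctan\infty=\pi/2$. Let $s(z)=-\pi/2$ for real $z<0$, and $s(z)=\pi/2$ on the rest of $\widehat\R$. Then
\begin{equation}\label{eq:arctan}
 \arctan z+\arctan(1/z)=s(z)=s(1/z)\qquad\text{for all }z\in\widehat\R.
\end{equation}
Given probability measures $\eta,\eta'$ on $\widehat\R$, define four functions on $\R$:
\begin{align*}
 g(a)&=\int s(a-1/z)\,d\eta(z),& G(a)&=\int\arctan(a-1/z)\,d\eta(z),\\
 h(b)&=\int s(b-z)\,d\eta'(z),& H(b)&=\int\arctan(b-z)\,d\eta'(z).
\end{align*}
All four are non-decreasing. Moreover, $G$ is strictly increasing unless $\eta=\delta_0$, and $H$ is strictly increasing unless $\eta'=\delta_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(1)}]
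Suppose that \eqref{eq:image} holds with $k=2$. By stationarity, for every $j$,
\begin{equation}\label{eq:two}
 (T_{a_j})_*\eta=(T_{a_{j+1}}^{-1})_*\eta'\qquad\text{almost surely}.
\end{equation}
We must show that $a_2=a_0$ almost surely. If $\eta=\delta_0$, then \eqref{eq:two} says $\eta'=\delta_{a_{j+1}}$. If $\eta'=\delta_\infty$, it says $\eta=\delta_{1/a_j}$. In either case the potential is constant. We may therefore assume that $G$ and $H$ are strictly increasing.

Integrate $s$ and $\arctan$ against the two sides of \eqref{eq:two}. By \eqref{eq:arctan},
\begin{equation}\label{eq:key}
 g(a_j)=h(a_{j+1})=G(a_j)+H(a_{j+1})\qquad\text{almost surely}.
\end{equation}
Below we compare two points $\omega,\omega'$ of a set of full measure, and a prime denotes evaluation at $\omega'$.

If $g(a_0)<g(a_0')$, then $h(a_1)<h(a_1')$. Hence $a_1<a_1'$ and $g(a_1)\le g(a_1')$. Lemma~\ref{lem:order} gives $g(a_0)=g(a_1)$ almost surely, and by stationarity this also equals $g(a_2)$. Denoting this random variable by $c$, we get from \eqref{eq:key}
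\[
 c=g(a_0)=g(a_2)=G(a_0)+H(a_1)=G(a_1)+H(a_2)\qquad\text{almost surely}.
\]

Now let $a_0<a_0'$, so that $c\le c'$. If $c<c'$, then $a_2<a_2'$, because $c=g(a_2)$. If $c=c'$, then the last two expressions for $c$ give first $a_1>a_1'$ and then $a_2<a_2'$. So Lemma~\ref{lem:order} applies to $a_0$ and $a_2$, and they are almost surely equal.
\end{proof}

\subsection{Longer products}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(2)}]
Take the least $k\ge2$ for which NDI fails. If $k=2$, part~(1) gives the claim with $\ell=2$. If $k\ge3$, write \eqref{eq:image} as
\[
 (T^{(k-1)}_{\lambda,\omega})_*\eta=(T_{a_{k-1}}^{-1})_*\eta'.
\]
For $\eta'=\delta_\infty$ the right side would be $\delta_0$, contrary to the minimality of $k$. So $H$ is strictly increasing. Integrating $\arctan(1/z)$ gives
\[
 H(a_{k-1})=\int\arctan\bigl(1/T^{(k-1)}_{\lambda,\omega}z\bigr)\,d\eta(z).
\]
The right side is a Borel function of $a_0,\dots,a_{k-2}$. Hence so is $a_{k-1}$.
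\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ndi}]
Choose $E=\{f\le t\}$ with $0<\mathbf P(E)<1$. If $\mu_\lambda^{(2)}$ failed NDI, Theorem~\ref{thm:rigidity}(1) would give $\mathbf P(E\cap\sigma^{-2n}E)=\mathbf P(E)$ for all $n$. This contradicts mixing.

Suppose next that $f$ has finite essential range and that NDI fails for some $k\ge2$. By Theorem~\ref{thm:rigidity}(2), the blocks $W_n=(a_n,\dots,a_{n+\ell-1})$ satisfy $W_{n+1}=D(W_n)$ almost surely, for a fixed map $D$. Choose $w$ with $q=\mathbf P\{W_0=w\}>0$. Then $\mathbf P\{W_0=W_n=w\}$ is $q$ if $D^nw=w$, and $0$ otherwise. By mixing it tends to $q^2$. Thus $q=1$ and $f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ndi}]
(1) One implication is Theorem~\ref{thm:rigidity}(1). Conversely, suppose that $a_2=a_0$. Then $\min(a_0,a_1)$ and $\max(a_0,a_1)$ are invariant, hence constant. So $f$ has at most two essential values, and $\mu^{(2)}_\lambda$ is carried by two maps $T,T'$, possibly equal. The circle homeomorphism $T^{-1}T'$ has an invariant probability measure $\eta$, and $T_*\eta=T'_*\eta$.

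(2) Let $\varphi=\arctan V-\int\arctan V\,dF$, a nonzero element of $L^2_0(F)$. If NDI fails, Theorem~\ref{thm:rigidity}(2) makes $\varphi(X_{-\ell})$ a function of $X_{-\ell+1},\dots,X_0$. Conditioning on these variables gives $\varphi(X_{-\ell})=(P^*\varphi)(X_{-\ell+1})$. Hence $\|\varphi\|=\|P^*\varphi\|\le\rho\|\varphi\|$, which is impossible.
\end{proof}

\section{A norm gap in the plane}\label{sec:gap}

Let $\mathscr H=L^2(S\times\R^2,F\otimes\Leb)$. We regard $L^2(\R^2)$ as the subspace of functions that do not depend on the state, and write $\|\cdot\|$ for both norms. Let $P$ act on $\mathscr H$ in the state variable, and put
\[
 (Uh)(v,u)=h(v,A_vu),\qquad \cL=PU.
\]
Since $\det A_v=1$, the operator $U$ is unitary, and $\cL$ is a contraction.

\subsection{Two shears}

No nonzero function in $L^2(\R^2)$ is almost invariant under both a horizontal and a vertical shear.

\begin{lemma}\label{lem:shear}
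Let $J=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and let $m\ge1$ be an integer with $m|t|\ge2$. If $g\in L^2(\R^2)$ satisfies $\|g\circ J-g\|\le\varepsilon$ and $\|g\circ J^{\mathsf T}-g\|\le\varepsilon$, then $\|g\|\le5m\varepsilon$.
\end{lemma}

\begin{proof}
Let $E=\{|x|<|y|\}$ and $E'=\{|y|<|x|\}$. Exchanging $x$ and $y$ exchanges $J$ and $J^{\mathsf T}$, so we may assume that
\[
 \|g\|_{L^2(E)}\ge\|g\|/\sqrt2\ge\|g\|_{L^2(E')}.
\]
On $J^{\pm m}E$ we have $|x/y\mp mt|<1$, so these two sets are disjoint subsets of $E'$. For one choice of sign, therefore,
\[
 \frac{\|g\|}2\ge\|g\|_{L^2(J^{\pm m}E)}=\|g\circ J^{\pm m}\|_{L^2(E)}\ge\frac{\|g\|}{\sqrt2}-m\varepsilon.
\]
Finally, $1/\sqrt2-1/2>1/5$.
\end{proof}

\subsection{The three-step norm bound}

\begin{proposition}\label{prop:gap}
Under \eqref{eq:gap}, we have $\|\cL^3\|\le\kappa$ for every $\lambda\in\R$, with $\kappa$ as in \eqref{eq:constants}.
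\end{proposition}

\begin{proof}
It suffices to bound $\|PUPUP\|$. Let $\|h_0\|=1$, put $h_1=UPh_0$ and $h_2=UPh_1$, and define $\delta\ge0$ by
\[
 \|Ph_2\|^2=1-(1-\rho^2)\delta^2.
\]
We have to show that $\delta\ge\sqrt p/(23m)$.

Let $g_j=\int_S h_j(v,\cdot)\,dF(v)\in L^2(\R^2)$ and $e_j=\|h_j-g_j\|$. The operator $P$ fixes $g_j$. It maps $h_j-g_j$ to a function with zero $F$-mean and norm at most $\rho e_j$. Hence
\[
 \|h_j\|^2-\|Ph_j\|^2\ge(1-\rho^2)e_j^2.
\]
The left sides telescope, and so $e_0^2+e_1^2+e_2^2\le\delta^2$. For $j=0,1$ we have
\[
 Ug_j-g_{j+1}=UP(g_j-h_j)+(h_{j+1}-g_{j+1}),
\]
which has norm at most $e_j+e_{j+1}$. It follows that
\begin{equation}\label{eq:close}
 \int_S\bigl(\|g_0\circ A_v-g_1\|^2+\|g_1\circ A_v-g_2\|^2\bigr)\,dF(v)\le4\delta^2.
\end{equation}

By \eqref{eq:sets}, there are states $v\in S_+$ and $w\in S_-$ at which the integrand in \eqref{eq:close} is at most $4\delta^2/p$. Then $g_1\circ A_v^{-1}$ and $g_1\circ A_w^{-1}$ both lie within $2\delta/\sqrt p$ of $g_0$. Likewise $g_1\circ A_v$ and $g_1\circ A_w$ both lie within $2\delta/\sqrt p$ of $g_2$. Therefore composition with either of the matrices
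\[
 A_v^{-1}A_w=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
 A_vA_w^{-1}=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad t=V(w)-V(v),
\]
moves $g_1$ by at most $4\delta/\sqrt p$. Since $m|t|\ge2$, Lemma~\ref{lem:shear} gives $\|g_1\|\le20m\delta/\sqrt p$. Thus
\[
 1=\|h_0\|\le\|Ug_0\|+e_0\le\|g_1\|+3\delta\le23m\delta/\sqrt p.\qedhere
\]
\end{proof}

\section{Regularity for bounded Markov potentials}\label{sec:regularity}

Fix $\lambda\in\Lambda$. Changing $V$ on an $F$-null set does not affect the measures $\cP_N$, so we may assume that $\|A_v\|\le L$ for every $v$.

\subsection{Horns}

For $R\ge2$ and $x\in M$, define
\begin{align*}
 \Gamma(x)&=\{u\in\R^2:\ R\le|u|\le R^2,\ \ d([u],x)\le|u|^{-2}\},\\
 \Gamma^*(x)&=\{u\in\R^2:\ 1\le|u|\le R^3,\ \ d([u],x)\le5|u|^{-2}\}.
\end{align*}
Their areas do not depend on $x$. In polar coordinates we find
\begin{equation}\label{eq:areas}
 |\Gamma|=\int_R^{R^2}\frac{4\,ds}s=4\log R,\qquad
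 |\Gamma^*|\le\int_1^{R^3}\frac{20\,ds}s=15|\Gamma|.
\end{equation}

\begin{lemma}\label{lem:horn}
Let $G\in\SL(2,\R)$ with $\|G\|\le R$. If $d(G\phi,x)\le R^{-6}$, then $G\,\Gamma(\phi)\subset\Gamma^*(x)$.
\end{lemma}

\begin{proof}
Let $u\in\Gamma(\phi)$ and $s=|u|$. Since $\|G^{-1}\|=\|G\|\le R$, we have $1\le|Gu|\le R^3$. Choose a unit vector $e$ on the line $\phi$ with $|u-se|\le1/s$. As $R/s\le1\le s|Ge|$,
\[
 |Gu|\le s|Ge|+R/s\le2s|Ge|.
\]
Also $|\det(Gu,Ge)|=|\det(u-se,e)|\le1/s$. Hence
\[
 \sin d([Gu],G\phi)=\frac{|\det(Gu,Ge)|}{|Gu|\,|Ge|}\le\frac2{|Gu|^2}.
\]
Consequently $d([Gu],x)\le\pi|Gu|^{-2}+R^{-6}\le5|Gu|^{-2}$.
\end{proof}

\subsection{Concentration of the conditional distributions}

Put
\[
 Q_{N,v}(r)=\sup_{x\in M}\mu_{N,v}(B_r(x)).
\]
The balls are open, so the supremum may be taken over a countable dense set. In particular, $Q_{N,v}(r)$ is measurable in $v$.

\begin{proposition}\label{prop:concentration}
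For every admissible $\cP_0$ and every $N\ge0$,
\begin{equation}\label{eq:concentration}
 \Bigl(\int_S Q_{N,v}(r)^2\,dF(v)\Bigr)^{1/2}\le Cr^\alpha
 \qquad\text{if }r>\kappa_0^{\lfloor N/3\rfloor}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:reverse} and \eqref{eq:transition}, we may take
\[
 \mu_{n+1,v}=\int_S(A_w^{-1})_*\mu_{n,w}\,K(v,dw).
\]
Let $\mathbf E_v$ denote expectation for the chain $X_0,X_1,\dots$ started at $v$, and let $\Pi_n=A_{X_n}\cdots A_{X_1}$. Iterating the last formula and the definition of $\cL$ gives
\begin{equation}\label{eq:paths}
 \mu_{n,v}=\mathbf E_v\bigl[(\Pi_n^{-1})_*\mu_{0,X_n}\bigr],\qquad
 (\cL^nh)(v,u)=\mathbf E_v\bigl[h(X_n,\Pi_nu)\bigr].
\end{equation}

Fix $n\ge1$, take $R=L^n$ in the definition of the horns, and set
\[
 h(v,u)=\int_M\mathbf 1_{\Gamma(\phi)}(u)\,d\mu_{0,v}(\phi).
\]
Since $0\le h\le1$, we have $\|h\|^2\le\iint h\,du\,dF=|\Gamma|$. Apply Lemma~\ref{lem:horn} with $G=\Pi_n^{-1}$. Together with \eqref{eq:paths}, it gives, for every $v$ and $x$,
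\begin{align*}
 \int_{\Gamma^*(x)}(\cL^nh)(v,u)\,du
 &=\mathbf E_v\int_M\bigl|\Gamma^*(x)\cap\Pi_n^{-1}\Gamma(\phi)\bigr|\,d\mu_{0,X_n}(\phi)\\
 &\ge|\Gamma|\,\mu_{n,v}(B_{R^{-6}}(x)).
\end{align*}
By the Cauchy--Schwarz inequality, the left side is at most $|\Gamma^*|^{1/2}\|(\cL^nh)(v,\cdot)\|$, which does not depend on $x$. Take the supremum over $x$, square, and integrate in $v$. Using \eqref{eq:areas}, we obtain
\begin{equation}\label{eq:one-scale}
 \int_SQ_{n,v}(L^{-6n})^2\,dF(v)\le\frac{|\Gamma^*|}{|\Gamma|^2}\,\|\cL^nh\|^2\le15\|\cL^n\|^2.
\end{equation}
The inequality between the outer terms is trivially true for $n=0$ as well.

For $r>1$, \eqref{eq:concentration} is obvious. Otherwise choose $j\ge0$ with $\kappa_0^{j+1}<r\le\kappa_0^j=L^{-18j}$. The assumption on $r$ gives $3j\le N$. Apply \eqref{eq:one-scale} with $n=3j$ and with $\cP_{N-3j}$ as the initial measure. By Proposition~\ref{prop:gap}, the left side of \eqref{eq:concentration} is at most
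\[
 4\kappa^j=C\kappa_0^{\alpha(j+1)}\le Cr^\alpha.\qedhere
\]
\end{proof}

\subsection{Stationary measures and limits}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
(1) We have $\nu_N(B_r(x))\le\int Q_{N,v}(r)\,dF(v)$, and \eqref{eq:concentration} bounds this by $Cr^\alpha$.

(2) Existence is Lemma~\ref{lem:existence}. For fixed $r>0$, the bound in (1) holds for all large $N$. It therefore holds for a stationary measure. It also passes to weak limits of the averages, because the mass of an open ball is lower semicontinuous under weak convergence.

(3) For a stationary measure, \eqref{eq:concentration} holds for every $r>0$. Since $(\mu_v\otimes\mu_v)\{d<r\}\le Q_v(r)$, we get
\[
 \int_S(\mu_v\otimes\mu_v)\{d<r\}\,dF(v)\le\min\{1,Cr^{2\gamma}\}.
\]
Let $I_v=\iint d^{-\gamma}\,d\mu_v\,d\mu_v$. Using $d^{-\gamma}=\gamma\int_d^\infty r^{-\gamma-1}\,dr$ and Tonelli's theorem, we find
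\[
 \int_SI_v\,dF(v)\le\gamma\int_0^\infty r^{-\gamma-1}\min\{1,Cr^{2\gamma}\}\,dr\le C+1=:C_1.
\]
Finally, $\mu_v(B_r(x))^2\le(2r)^\gamma I_v$, so we may take $c(v)=(2I_v)^{1/2}$ and $C_*=2C_1$.
\end{proof}

\begin{remark}
The estimates use the gap $\rho<1$ only in Proposition~\ref{prop:gap}, and boundedness of $V$ only in the inequality $\|\Pi_n\|\le L^n$. The examples in \cite[Section~9]{Sh} show that neither hypothesis can be dropped.
\end{remark}

\appendix
\section{Existence of a stationary measure}

This is the Krylov--Bogolyubov argument with one marginal fixed; compare \cite[Section~1.5]{Ar}.

\begin{lemma}\label{lem:existence}
For every $\lambda$, the transition \eqref{eq:transition} has a stationary admissible measure.
\end{lemma}

\begin{proof}
By the Borel isomorphism theorem, we may assume that $S$ is a compact metric space. For any admissible $\cP_0$, the averages $\overline{\cP}_N=\frac1N\sum_{n<N}\cP_n$ converge weakly along a subsequence to an admissible measure $\cP$. For $\psi\in C(M\times S)$, put
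\[
 \psi_1(\phi,w)=\int_S\psi(A_w^{-1}\phi,v)\,K^\leftarrow(w,dv).
\]
Telescoping gives $|\int(\psi_1-\psi)\,d\overline{\cP}_N|\le2\|\psi\|_\infty/N$. So it suffices to show that $\int\psi_1\,d\overline{\cP}_N\to\int\psi_1\,d\cP$ along the subsequence.

The map $w\mapsto\psi_1(\cdot,w)$ is Borel from $S$ to the separable space $C(M)$. By Lusin's theorem, it is continuous on a compact set $S_\varepsilon$ with $F(S_\varepsilon)>1-\varepsilon$. By Tietze's theorem, $\psi_1$ agrees on $M\times S_\varepsilon$ with some $\psi_2\in C(M\times S)$ satisfying $\|\psi_2\|_\infty\le\|\psi\|_\infty$. The integrals of $\psi_1$ and $\psi_2$ against any admissible measure differ by at most $2\varepsilon\|\psi\|_\infty$. The required convergence holds for $\psi_2$, and we conclude by letting $\varepsilon\to0$.
\end{proof}

\end{document}
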